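\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[On the absence of trapped surfaces]{On the absence of trapped surfaces
in initial data with no control on the derivatives of the metric}
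\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which bounds prevent a three-dimensional initial data set satisfying
the dominant energy condition from containing a trapped surface. We prove that
no derivative of the metric is needed: it suffices that the metric be uniformly
elliptic with small mean oscillation, and that the mean curvature be small in
$L^3$. We also prove a stability theorem, again without derivatives, around
arbitrarily large data foliated by untrapped surfaces.
\end{abstract}

\maketitle

\section{Introduction}

Trapped surfaces are the basic local sign of gravitational collapse. By Penrose's
theorem~\cite{Penrose}, a noncompact vacuum initial data set which contains one
has an incomplete development. Any stability theory for the Einstein equations
must therefore start from a smallness condition which excludes them. Two things
make this delicate at low regularity. Being trapped is a pointwise condition on
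the first derivatives of the metric along a set of measure zero, and nothing is
known in advance about the size or the shape of the surface. The first
difficulty is usually met with a trace theorem, as in the work of Luk and
Moschidis~\cite{LM}, at the price of three halves of a derivative of the metric
in $L^2$.

We show that the dominant energy condition can take the place of all these
derivatives. The precise statements require a few definitions, but the simplest
case reads as follows: a maximal initial data set on $\R^3$ which satisfies the
dominant energy condition, and whose metric is uniformly close to the Euclidean
metric, contains no trapped surface.

\subsection{Trapped surfaces}
An \emph{initial data set} on an open set $\U\subset\R^3$ is a pair $(g,k)$
consisting of a smooth Riemannian metric and a smooth symmetric $2$-tensor. Its
mean curvature, energy density and momentum density are
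\[
\tau=\tr_g k,\qquad \mu=\tfrac12\big(R_g+\tau^2-|k|^2\big),\qquad J=\dv_g k-d\tau .
\]
The \emph{dominant energy condition} is the inequality
\begin{equation}\label{DEC}
\mu\ge |J|.
\end{equation}
It holds for vacuum data, for which $\mu=0$ and $J=0$. The data are
\emph{maximal} if $\tau=0$.

By a \emph{surface} we always mean a smooth, compact, connected, embedded surface
without boundary in $\R^3$. A surface $\Sigma$ bounds a compact region. Let $\nu$
be the unit normal pointing out of this region and let $H=\dv_\Sigma\nu$. We set
\[
\theta_\pm=H\pm\tr_\Sigma k .
\]
The surface is \emph{trapped} if $\theta_+<0<\theta_-$, and \emph{weakly outer
trapped} if $\theta_+\le0$. The second class contains the first one, as well as
the marginally outer trapped surfaces ($\theta_+=0$). All these notions are
invariant under the rescaling
\begin{equation}\label{scaling}
\big(g_{ab}(x),k_{ab}(x)\big)\mapsto
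\big(g_{ab}(x_0+\lambda x),\lambda k_{ab}(x_0+\lambda x)\big).
\end{equation}

Schoen and Yau~\cite{SY} proved that a sufficient concentration of matter forces
the presence of an apparent horizon. In spherical symmetry, criteria in both
directions go back to Bizo\'n, Malec and \'O~Murchadha~\cite{BMOM}. The dynamical
formation of trapped surfaces in vacuum was established by
Christodoulou~\cite{Chr}, and in a scale-critical regime by An and
Luk~\cite{AL}; see Chen and Klainerman~\cite{ChK} for a recent construction from
spacelike data. In the opposite direction, the theorem of Klainerman, Rodnianski
and Szeftel~\cite{KRS} controls the evolution at the level of $H^2\times H^1$,
half a derivative above the space $\dot H^{3/2}\times\dot H^{1/2}$ left invariant
by~\eqref{scaling}.

The closest earlier result is due to Luk and Moschidis~\cite{LM}. Without using
any constraint equation, they proved that there is no trapped surface in data
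which are close, in $B^{3/2}_{2,1}\times B^{1/2}_{2,1}$, to those of a spacelike
hypersurface of Minkowski space. They showed that this fails in
$H^{3/2}\times H^{1/2}$, even for Einstein--scalar field data on a ball. They
then asked whether smallness in $H^{3/2}\times H^{1/2}$ is enough for vacuum data
without symmetry. This leads to a broader question: how much regularity is needed
once an energy condition is imposed?

When $k=0$, condition~\eqref{DEC} says that $R_g\ge0$, and there are reasons to
expect that very little is needed. Gromov~\cite{Gromov} and Bamler~\cite{Bamler}
proved that lower bounds on the scalar curvature pass to uniform limits.
Moreover, the inverse mean curvature flow of Huisken and Ilmanen~\cite{HI}
relates minimal surfaces to isoperimetric quantities, which involve no derivative
of the metric; see Jauregui and Lee~\cite{JL}. When $k\neq0$, a trapped surface
may have arbitrarily large mean curvature, and these arguments do not apply to it
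directly.

\subsection{Norms without derivatives}
We denote by $e$ the Euclidean metric. Function space norms of tensors are those
of their Cartesian components.

\begin{definition}
Let $\Lambda\ge1$. A metric $g$ is \emph{$\Lambda$-elliptic} if
$\Lambda^{-1}e\le g\le\Lambda e$. We set
\[
[f]_{\BMO(\U)}=\sup_{B\subset\U}\frac1{|B|}\int_B|f-f_B|\,dx,
\]
where $B$ ranges over Euclidean balls and $f_B$ is the mean of $f$ on $B$. For
two initial data sets $(g,k)$ and $(g_0,k_0)$ on a bounded open set $\U$, with
mean curvatures $\tau$ and $\tau_0$, we set
\begin{multline*}
\mathbf d\big((g,k),(g_0,k_0)\big)=\|g-g_0\|_{L^1(\U)}+[g-g_0]_{\BMO(\U)}\\
+\|\tau-\tau_0\|_{L^3(\U)}+\int_\U\min\{1,|k-k_0|\}\,dx .
\end{multline*}
\end{definition}

\begin{remark}\label{R:norms}
$(i)$ The quantities $[g]_{\BMO}$ and $\|\tau\|_{L^3}$ are invariant
under~\eqref{scaling}. One has $[f]_{\BMO}\le2\|f\|_{L^\infty}$, as well as
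$H^{3/2}(\R^3)\subset\BMO$ and $H^{1/2}(\R^3)\subset L^3$.

$(ii)$ The last term in $\mathbf d$ corresponds to convergence in measure. It
gives no integral bound on the trace-free part of $k$.
\end{remark}

\subsection{Main results}
Our first result assumes nothing about the trace-free part of $k$.

\begin{theorem}[small data]\label{T:small}
For every $\Lambda\ge1$ there is $\eps>0$ with the following property. Let
$(g,k)$ be an initial data set on $\R^3$ which satisfies the dominant energy
condition. If $g$ is $\Lambda$-elliptic and
\[
[g]_{\BMO(\R^3)}+\|\tr_gk\|_{L^3(\R^3)}\le\eps,
\]
then $(g,k)$ contains no weakly outer trapped surface.
\end{theorem}

In particular, the conclusion holds whenever
$\|g-e\|_{L^\infty}+\|\tr_gk\|_{L^3}$ is below a universal constant.

\begin{remark}
$(i)$ The energy condition cannot be removed. Take $k=0$ and
$g=dr^2+\varphi(r)^2g_{\mathbb S^2}$, where $\varphi(r)-r$ is uniformly small and
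supported near $r=1$, and $\varphi'(1)<0$. The unit sphere then has $\theta_+<0$.

$(ii)$ Neither can the condition on the mean curvature. Take $g=e$ and
$k=\partial^2f$ with $f=-4(1+r^2)^{1/4}$. Then $J=0$ and
$\mu=r^{-2}(rf'^2)'\ge0$. Since $\theta_\pm=2(1\pm f')/r$ on the coordinate
spheres, the unit sphere is trapped. As $k\in L^p$ for all $p>2$, the
rescaling~\eqref{scaling} shows that the exponent $3$ cannot be replaced by any
other $p>2$.
\end{remark}

For large data, the usual way to exclude trapped surfaces is to exhibit a
foliation by barriers. We say that an initial data set on a bounded open set $\U$
has an \emph{untrapped foliation} if there is a proper continuous function
$\varrho\colon\U\to[0,1)$ which vanishes at exactly one point, is smooth without
critical points elsewhere, and whose level sets $\{\varrho=r\}$, $0<r<1$, are
surfaces with $\theta_+>0$. A perturbation which is small for $\mathbf d$ can
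destroy the sign of $\theta_+$ on these level sets. Our second result says that,
nevertheless, it cannot create a trapped surface.

\begin{theorem}[large data]\label{T:large}
Let $(g_0,k_0)$ be an initial data set on a bounded open set $\U$ which has an
untrapped foliation. For every compact set $\mathcal K\subset\U$ and every
$\Lambda\ge1$ there is $\eps>0$ with the following property. Let $(g,k)$ be an
initial data set on $\U$ which satisfies the dominant energy condition. If $g$ is
$\Lambda$-elliptic and
\[
\mathbf d\big((g,k),(g_0,k_0)\big)\le\eps,
\]
then no surface contained in $\mathcal K$ is weakly outer trapped for $(g,k)$.
\end{theorem}

\begin{remark}
$(i)$ Consider a smooth graph $\{t=f(x)\}$ in Minkowski space with
$\sup_{\R^3}|\partial f|<1$. The level sets of $|x|-f(x)+f(0)$ are cuts of future
light cones, so they give an untrapped foliation of each sublevel set. By
Remark~\ref{R:norms}, smallness in $H^{3/2}\times H^{1/2}$ as considered
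in~\cite{LM} is thus a special case of our hypotheses, provided that the metric
is uniformly elliptic. We do not treat metrics which degenerate.

$(ii)$ The scalar field examples of \cite[Proposition~1.3]{LM}
satisfy~\eqref{DEC} on the unit ball. By Theorem~\ref{T:large}, along any such
sequence either the trapped surfaces approach the boundary or the ellipticity
degenerates.

$(iii)$ The proofs use compactness and give no numerical value for $\eps$.
\end{remark}

\subsection{Strategy of the proof and plan of the paper}
Let $\Sigma$ be weakly outer trapped. We solve
\[
\Delta_gu=\tau|\nabla u|
\]
outside $\Sigma$, with $u=1$ on $\Sigma$ and $u=0$ on an enclosing surface. Up to
a sign, this is the spacetime harmonic equation of Hirsch, Kazaras and
Khuri~\cite{HKK}. Their extension of Stern's level set formula~\cite{Stern} gives
\begin{equation}\label{i1}
\int_{\{u=t\}}\theta_+|\nabla u|\le4\pi .
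\end{equation}
After integration in $t$, this inequality can be written without any derivative
of $g$. It can therefore be passed to the limit along a sequence of
counterexamples. Three obstacles have to be removed.

First, the surfaces might collapse onto a set of zero capacity, such as a curve,
and then~\eqref{i1} would be empty in the limit. We exclude this by also using
the formula for the other expansion $\theta_-$. Together with~\eqref{i1}, it
yields a Riccati inequality, from which we deduce that
$W(t)=\int_{\{u=t\}}|\nabla u|^2$ satisfies
\begin{equation}\label{i2}
1+W(t)\le\frac{C}{(1-t)^6}\big(1+W(s)\big),\qquad 0\le s<t<1 .
\end{equation}
The constant depends only on a bound for $\|\tau\|_{L^3}$. This controls the
truncations of $u$ in the critical space $W^{1,3}$. Since $\Sigma$ is connected,
they have a logarithmic modulus of continuity, whatever the shape of $\Sigma$.

Second, the limit of the surfaces is only a compact connected set, to which the
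usual comparison principle does not apply. We show that~\eqref{i1} still prevents
this set from touching an untrapped barrier. These two points are treated in
\S\ref{S:2}.

Third, at small scales we have no information on the trace-free part of $k$. In
\S\ref{S:k} we show that the energy condition forces it to tend to zero in
measure. We pass to the limit in \S\ref{S:limit} and conclude in \S\ref{S:end}.

\subsection*{Notations}
\begin{itemize}
\item The symbols $\nabla$ and $\Delta$, pointwise norms, and integrals written
without a measure refer to the metric $g$ under consideration. The symbols
$\partial$, $dx$, $\dist$, $\diam$ and the balls $B_s(x)$ are Euclidean.
\item We write $a\lesssim b$ for $a\le Cb$. The allowed dependence of $C$ is
stated in each proof.
\end{itemize}

\section{Level sets and null expansions}\label{S:2}

This section contains the estimates for a single initial data set. We introduce
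potentials in \S\ref{S:pot} and derive the level set inequalities in
\S\ref{S:level}. The two main estimates are proved in \S\ref{S:riccati} and
\S\ref{S:barrier}.

\subsection{Potentials}\label{S:pot}
Let $D$ be the open region bounded by a surface, and let $(g,k)$ be an initial
data set on a neighborhood of $\overline D$.

\begin{definition}
Let $Z\subset D$ be nonempty, compact and connected, and let $\sigma$ be a smooth
function on $\overline D$. A \emph{$\sigma$-potential} of $(D,Z)$ is a continuous
function $u\colon\overline D\to[0,1]$, of class $C^2$ on $\overline D\setminus Z$,
such that
\[
\Delta u=\sigma|\nabla u|\ \text{ in }D\setminus Z,\qquad
u=1\ \text{ on }Z,\qquad u=0\ \text{ on }\partial D .
\]
\end{definition}

The equation can be written as $\Delta u=\langle b,\nabla u\rangle$ with
$|b|\le|\sigma|$, so the maximum principles and Hopf's lemma apply. Hence $u>0$
in $D$ and $\nabla u\ne0$ on $\partial D$. By elliptic regularity, $u$ is smooth
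where $\nabla u\neq0$ and belongs to $W^{3,p}_\loc(D\setminus Z)$ for all finite
$p$. Sard's theorem holds for $W^{3,p}_\loc$ functions of three variables when
$p>3$ (see~\cite{DP}), so almost every $t\in(0,1)$ is a regular value of $u$.

If $Z$ is the region bounded by a surface, we speak of the \emph{smooth case}. A
potential then exists, and it is $C^2$ up to $\partial Z$ from the outside (see
\cite[Section~4]{HKK}). Moreover $u<1$ off $Z$ and $\nabla u\ne0$ on
$\partial Z$. We then count $1$ as a regular value, with level set $\partial Z$.

We write $\Sigma_t$ for the level sets of $u$ and set
\[
w=|\nabla u|,\qquad \nu=-\frac{\nabla u}{w},\qquad
T_\pm=\frac{\nabla^2u}{w}\mp k .
\]
The quantities $H$ and $\theta_\pm$ on $\Sigma_t$ are computed with this normal,
which is the outward one on $\partial D$ and on $\partial Z$. With
$u_{\nu\nu}=\nabla^2u(\nu,\nu)$, we have
\begin{equation}\label{traces}
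wH=u_{\nu\nu}-\Delta u,\qquad \tr T_\pm=\sigma\mp\tau,\qquad
\tr_{\Sigma_t}T_\pm=-\theta_\pm .
\end{equation}
For a regular value $t$ we define
\[
W(t)=\int_{\Sigma_t}w^2,\qquad y_\pm(t)=\int_{\Sigma_t}\theta_\pm w .
\]
Volume integrals involving $w$ are taken over $\{u<1,\ w>0\}$, and the coarea
formula reads $\int fw=\int_0^1\int_{\Sigma_t}f\,dt$. Recall that $\nabla^2u=0$
almost everywhere on $\{w=0\}$.

\subsection{The level set inequalities}\label{S:level}
Statement $iii)$ below is Stern's formula~\cite{Stern} when $k=0$ and $\sigma=0$,
and the formula of~\cite{HKK} when $\tr T_\pm=0$. We need both signs for the same
function $u$, so we give the proof.

\begin{lemma}\label{L:level}
Let $u$ be a $\sigma$-potential.

$i)$ Every regular level set is connected.

$ii)$ The function $W$ extends to a locally absolutely continuous function on
$[0,1)$, and on $[0,1]$ in the smooth case. Almost everywhere,
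\begin{equation}\label{W'}
W'(t)=\int_{\Sigma_t}(u_{\nu\nu}+\Delta u)
=\frac{y_+(t)+y_-(t)}2+2\int_{\Sigma_t}\sigma w .
\end{equation}

$iii)$ For all regular values $s<t$,
\begin{equation}\label{level}
y_\pm(t)-y_\pm(s)+4\pi(t-s)\ge
\int_{\{s<u<t\}}\Big(\frac{|T_\pm|^2-(\tr T_\pm)^2}{2}+\mu-|J|\Big)w .
\end{equation}
\end{lemma}

\begin{proof}
$i)$ Let $t\in(0,1)$ be regular. Each component of $\Sigma_t$ bounds a compact
region in $D$. This region either contains the connected set $Z$ or is disjoint
from it. In the second case $u$ would be constant on it by the maximum principle,
which is impossible since $t$ is regular. So all components enclose $Z$. Two
distinct components would be nested, and the same argument applies to the region
between them.

$ii)$ The field $w\nabla u$ is $C^1$ and its divergence is
$w(u_{\nu\nu}+\Delta u)$. We integrate this over $\{s<u<t\}$ and use the coarea
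formula and~\eqref{traces}.

$iii)$ On $\{w>0\}$ put $Y=\nabla w-(\Delta u)\nabla u/w$. Bochner's formula gives
\[
w\dv Y=|\nabla^2u|^2-|\nabla w|^2+w^2\Ric(\nu,\nu)+wH\Delta u .
\]
Let $K$ and $\mathrm{II}$ be the Gauss curvature and the second fundamental form
of the level sets. We have
\[
2\Ric(\nu,\nu)=R_g-2K+H^2-|\mathrm{II}|^2,\qquad
w^2|\mathrm{II}|^2=|\nabla^2u|^2-2|\nabla w|^2+u_{\nu\nu}^2 .
\]
Together with~\eqref{traces}, these identities yield
\[
2w\dv Y=|\nabla^2u|^2-(\Delta u)^2+(R_g-2K)w^2 .
\]
The field $P=k(\nabla u,\cdot)^\sharp-\tau\nabla u$ is $C^1$, and
$\dv P=J(\nabla u)+\langle k,\nabla^2u\rangle-\tau\Delta u$. Therefore
\begin{equation}\label{divX}
\dv(Y\mp P)=\Big(\frac{|T_\pm|^2-(\tr T_\pm)^2}2+\mu\pm J(\nu)-K\Big)w,
\end{equation}
and $\langle Y\mp P,-\nu\rangle=\theta_\pm w$.

To cross the critical set, let $w_\eta=(w^2+\eta)^{1/2}$ and
$Y_\eta=\nabla w_\eta-(\Delta u)\nabla u/w_\eta$. Then
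\[
w_\eta\dv Y_\eta=|\nabla^2u|^2-|\nabla w_\eta|^2+\Ric(\nabla u,\nabla u)
-(\Delta u)^2+\Delta u\,\frac{\langle\nabla u,\nabla w_\eta\rangle}{w_\eta}.
\]
Since $|\nabla w_\eta|\le|\nabla^2u|$ and $|\Delta u|\le Cw$, the function
$\dv Y_\eta$ is bounded from below on $\{s\le u\le t\}$, uniformly in $\eta$. It
is nonnegative where $w=0$, and it tends to $\dv Y$ where $w>0$. Also, $\dv P=0$
almost everywhere on $\{w=0\}$. The divergence theorem and Fatou's lemma give
\[
\int_{\{s<u<t,\ w>0\}}\dv(Y\mp P)\le y_\pm(t)-y_\pm(s).
\]
We now insert~\eqref{divX} and apply the coarea formula. By $i)$ and the
Gauss--Bonnet theorem, the integral of $K$ over almost every level set is at most
$4\pi$. This proves~\eqref{level}.
\end{proof}

\begin{corollary}\label{C:weighted}
Assume~\eqref{DEC}. Let $u$ be a $\sigma$-potential and let
$\phi\in C^\infty_c(0,1)$ be nonnegative. Then
\begin{multline}\label{weighted}
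\int\phi(u)\Big(\frac{|\nabla^2u|^2}w+|k|^2w\Big)\le8\pi\int_0^1\phi\,dt\\
+\int\Big(2\phi''(u)w^3+4\phi'(u)\sigma w^2+\phi(u)(\sigma^2+\tau^2)w\Big).
\end{multline}
\end{corollary}

\begin{proof}
Adding the two inequalities~\eqref{level}, we find that, as distributions,
\[
(y_++y_-)'+8\pi\ge
\int_{\Sigma_t}\Big(\frac{|\nabla^2u|^2}{w^2}+|k|^2-\sigma^2-\tau^2\Big).
\]
We test this against $\phi$ and express $y_++y_-$ by means of~\eqref{W'}.
\end{proof}

\subsection{A Riccati inequality}\label{S:riccati}
We now prove~\eqref{i1} and~\eqref{i2}.

\begin{proposition}\label{P:riccati}
Assume~\eqref{DEC} and $\int_D|\tau|^3\le M^3$. Let $Z\subset D$ be the region
bounded by a weakly outer trapped surface, and let $u$ be a $\tau$-potential of
$(D,Z)$. Then $y_+(t)\le4\pi$ for every regular value $t$, and~\eqref{i2} holds
with a constant which depends only on $M$.
\end{proposition}

\begin{proof}
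Here $\tr T_+=0$ and $y_+(1)\le0$. So~\eqref{level}, applied between $t$ and $1$,
gives $y_+(t)\le4\pi$.

Set
\[
V=1+W,\qquad q=\frac{y_-}V,\qquad
\beta(t)=\Big(\frac1{V(t)}\int_{\Sigma_t}\tau^2\Big)^{1/2}.
\]
By H\"older's inequality,
$\int_{\Sigma_t}\tau^2\le W^{1/3}(\int_{\Sigma_t}|\tau|^3/w)^{2/3}$. The coarea
formula then shows that $\int_0^1\beta^2\,dt\le M^2$. Since
$\int_{\Sigma_t}\tau w\le\beta V$, identity~\eqref{W'} gives
\begin{equation}\label{logV}
\frac{V'}V\le\frac q2+2\pi+2\beta .
\end{equation}

We next use the inequality for $y_-$. By~\eqref{traces}, we have $\tr T_-=2\tau$
and $T_-(\nu,\nu)=2\tau+\theta_-$. Hence
\[
\frac{|T_-|^2-(\tr T_-)^2}2\ge
\frac{(2\tau+\theta_-)^2+\frac12\theta_-^2-4\tau^2}2
=\frac34\theta_-^2+2\tau\theta_-\ge\frac23\theta_-^2-12\tau^2 .
\]
Moreover $\int_{\Sigma_t}\theta_-^2\ge y_-^2/W\ge q^2V$. Fix a regular value
$s<1$. For every regular $t\in(s,1]$, inequality~\eqref{level} yields
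\[
y_-(t)\ge z(t):=y_-(s)+\int_s^t\Big(\frac23q^2V-12\beta^2V-4\pi\Big)dr .
\]
The choice $t=1$ shows that $q^2V$ is integrable on $(s,1)$. Thus $p=z/V$ is
absolutely continuous on $[s,1]$, with $p(s)=q(s)$ and $p\le q$ almost
everywhere. At almost every point where $p\ge0$, inequality~\eqref{logV} implies
\[
p'\ge\frac23q^2-12\beta^2-4\pi-q\Big(\frac q2+2\pi+2\beta\Big)
\ge\frac{p^2}{12}-C_0(1+\beta^2),
\]
with an absolute constant $C_0$. The gain comes from the fact that $2/3>1/2$.

Let $F=C_0(1+M^2)$ and suppose that $a=q(s)-F$ is positive. As long as $p$
remains nonnegative, we have
\[
p(t)\ge\Phi(t):=a+\frac1{12}\int_s^tp^2\,dr .
\]
In particular $p\ge a$, so this inequality holds on all of $[s,1]$. Then
$\Phi'\ge\Phi^2/12$, and integration gives $1/a\ge(1-s)/12$. We conclude that
$q(s)\le F+12/(1-s)$ for every regular value $s<1$. Inserting this
in~\eqref{logV} and integrating, we obtain~\eqref{i2}.
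\end{proof}

\subsection{Untrapped barriers}\label{S:barrier}
We need two classical facts. The first is the oscillation inequality used by
Gehring~\cite{Gehring}: for a Lipschitz function $v$,
\begin{equation}\label{osc}
\int_0^R\Big(\osc_{\partial B_s(x_0)}v\Big)^3\,\frac{ds}s
\le C\int_{B_R(x_0)}|\partial v|^3\,dx .
\end{equation}
It follows from Morrey's inequality on each sphere. The second is proved by the
splitting argument of Bottaro and Marina~\cite{BM}.

\begin{lemma}\label{L:2d}
Let $S$ be a surface with a fixed metric. Let $\psi\in C^1(S)$ be nonnegative,
and suppose that $|\nabla_S\psi|\le\beta\psi+f$ almost everywhere, where
$\|\beta\|_{L^2}\le M$. Then
\[
\|\psi\|_{L^2}\le C(S,M)\big(\|\psi\|_{L^1}+\|f\|_{L^1}\big).
\]
\end{lemma}

\begin{proof}
Let $C_S$ be a constant for the Sobolev inequality
$\|v\|_{L^2}\le C_S(\|\nabla_Sv\|_{L^1}+\|v\|_{L^1})$. The integral of $\beta^2$
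over $\{\psi<\lambda,\ \nabla_S\psi\ne0\}$ is continuous in $\lambda$. So there
are levels $0=\lambda_0<\dots<\lambda_N=\infty$, with $N\le1+4C_S^2M^2$, such
that the $L^2$ norm of $\beta$ on each set
$\{\lambda_{i-1}<\psi<\lambda_i,\ \nabla_S\psi\neq0\}$ is at most $1/(2C_S)$. Put
$\psi_i=\min\{\psi,\lambda_i\}$. The Sobolev inequality for $\psi_i-\psi_{i-1}$
gives
\[
\|\psi_i\|_{L^2}\le\|\psi_{i-1}\|_{L^2}+\tfrac12\|\psi_i\|_{L^2}
+C_S\big(\|f\|_{L^1}+\|\psi\|_{L^1}\big).
\]
The result follows by induction on $i$.
\end{proof}

The next result replaces the comparison principle between a trapped surface and
an untrapped one. It does not require the energy condition.

\begin{proposition}\label{P:barrier}
Let $S$ be a surface bounding a compact region $D_0$. Let $(g,k)$ be an initial
data set near $D_0$ for which $\theta_+>0$ on $S$. Let $Z\subset D_0$ be a
compact connected set which meets $S$ and is not a point. Put
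$D_\delta=\{\dist(\cdot,D_0)<\delta\}$. If $\delta>0$ is small enough, then
$(D_\delta,Z)$ has no $\tau$-potential such that $y_+\le4\pi$ almost everywhere.
\end{proposition}

\begin{proof}
Suppose that $u$ is such a potential. In this proof the constants may depend on
$g$, $k$ and $S$, but not on $u$ or on the small number $\delta$. We shall prove
that
\begin{equation}\label{Ibound}
I:=\int w^3\lesssim1 .
\end{equation}
This suffices. Indeed, let $x_0\in Z\cap S$ and let $v=\min\{u,1/2\}$, extended
by zero outside $D_\delta$. For $\delta<s<\frac12\diam Z$ and $s$ below a fixed
number, the sphere $\partial B_s(x_0)$ meets both $Z$ and the complement of
$D_\delta$. So the oscillation of $v$ on it is $1/2$. By~\eqref{osc}, we get
$\log(1/\delta)\lesssim1+I$, which contradicts~\eqref{Ibound} for small $\delta$.

\smallskip
\emph{Step 1: energy bounds.} We have $\theta_+\ge c>0$ on $\partial D_\delta$.
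Let $t<1$ be a regular value with $y_+(t)\le4\pi$, and set $L=\int_{\{u<t\}}w$.
Since $\tr T_+=0$ and $k$, $\mu$, $J$ are bounded, \eqref{level} with $s=0$ gives
\[
\int_{\partial D_\delta}w+\int_{\{u<t\}}\frac{|\nabla^2u|^2}w\lesssim1+L .
\]
The equation gives
$\int_{\Sigma_s}w=\int_{\partial D_\delta}w+\int_{\{u<s\}}\tau w\lesssim1+L$ for
regular $s<t$. Hence $L^2\lesssim\int_{\{u<t\}}w^2\lesssim1+L$, and so
$L\lesssim1$. Put $Q=|\nabla^2u|+w$. Letting $t\to1$, we obtain
\begin{equation}\label{energy}
\int w^2+\int\frac{Q^2}w\lesssim1 .
\end{equation}
By~\eqref{W'}, \eqref{energy} and the Cauchy--Schwarz inequality,
$W(t)\le W(0)+C(\int_0^tW\,ds)^{1/2}$. Since $I=\int_0^1W\,dt$, it follows that
$I$ is finite and that
\begin{equation}\label{IW}
I\lesssim1+W(0),\qquad \int wQ\lesssim I^{1/2}.
\end{equation}
It remains to estimate $W(0)$.

\smallskip
\emph{Step 2: reduction to a function on $S$.} Let $n$ be the Euclidean outward
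normal of $S$. We use the coordinates $x=\omega+(\delta-z)n(\omega)$, with
$\omega\in S$ and $0\le z\le\ell$, where $\ell>0$ is small and fixed. Thus
$\partial D_\delta=\{z=0\}$. On $\{u<1\}$, the vector
$G=(\partial_zu,\nabla_Su)$ has length comparable to $w$, and its first
derivatives are bounded by $CQ$. We set $w=Q=0$ on $\{u=1\}$.

Choose smooth functions $\chi$ and $\zeta$ with values in $[0,1]$, such that
$\chi=1$ on $[0,1/2]$, $\chi=0$ on $[3/4,1]$, $\zeta=1$ on $[0,\ell/2]$ and
$\zeta=0$ near $\ell$. Define functions of $\omega\in S$ by
\begin{align*}
a&=\partial_zu|_{z=0}>0, & E&=\int_0^\ell\frac{Q^2}w\,dz,\\
\psi&=\int_0^\ell\zeta(z)\chi(u)(\partial_zu)^2\,dz,
& N&=\int_0^\ell\zeta(z)\chi(u)|G|^3\,dz .
\end{align*}
Then $\psi\in C^1(S)$, and $\|\psi\|_{L^1}+\|E\|_{L^1}\lesssim1$
by~\eqref{energy}. We claim that, almost everywhere on $S$,
\begin{equation}\label{line}
a\lesssim1+\psi+E^{1/2}.
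\end{equation}
We may assume that $a>2/\ell$. Let $[0,z_1]\subset[0,\ell/2]$ be the largest
interval on which $u\le1/2$ and $|G(z)-G(0)|\le a/2$. On this interval
$a/2\le\partial_zu\le|G|\le3a/2$, so $z_1\le1/a<\ell/2$. If $u=1/2$ at $z_1$,
then $\psi\ge a/4$. Otherwise $|G(z_1)-G(0)|=a/2$, and
\[
a\lesssim\int_0^{z_1}Q\,dz\le E^{1/2}\Big(\int_0^{z_1}w\,dz\Big)^{1/2}
\lesssim E^{1/2}.
\]
This proves~\eqref{line}.

\smallskip
\emph{Step 3: the gradient of $\psi$.} When we differentiate $\psi$, the term
containing $\chi'$ is
$\int_0^\ell\zeta\,\partial_z(\chi(u))\,\partial_zu\,\nabla_Su\,dz$. We integrate
it by parts in $z$. There is no boundary term, because $\nabla_Su=0$ at $z=0$.
Hence
\begin{equation}\label{gradpsi}
|\nabla_S\psi|\lesssim\int_0^\ell\big(\zeta\chi(u)wQ+w^2\big)dz
\lesssim N^{1/2}E^{1/2}+\int_0^\ell w^2\,dz .
\end{equation}
To estimate $N$, put $X(t)=\int_t^1\chi$. Write $N=N_1+N_2$ according to
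$|G|^3=|G|(\partial_zu)^2+|G||\nabla_Su|^2$. Integrating by parts, in $z$ for
$N_1$ and on $S$ for $N_2$, we get
\begin{align*}
N_1&=X(0)a^2+\int_0^\ell X(u)\,\partial_z\big(\zeta|G|\partial_zu\big)dz
\lesssim a^2+\int_0^\ell wQ\,dz,\\
\int_SN_2\,d\omega&=\int_S\int_0^\ell\zeta X(u)\dv_S\big(|G|\nabla_Su\big)dz\,d\omega
\lesssim\int wQ .
\end{align*}
By~\eqref{line} and~\eqref{IW}, it follows that $N\le C\psi^2+N'$, where
$N'\ge0$ and $\|N'\|_{L^1}\lesssim1+I^{1/2}$. So~\eqref{gradpsi} becomes
\[
|\nabla_S\psi|\le CE^{1/2}\psi+f,\qquad \|f\|_{L^1}\lesssim1+I^{1/4}.
\]
Lemma~\ref{L:2d} gives $\|\psi\|_{L^2}\lesssim1+I^{1/4}$. Using~\eqref{IW}
and~\eqref{line} once more,
\[
I\lesssim1+W(0)\lesssim1+\int_Sa^2\,d\omega\lesssim1+I^{1/2}.
\]
This proves~\eqref{Ibound}.
\end{proof}

\section{Proof of the main results}\label{S:3}

Both theorems are proved by contradiction, along a sequence of initial data sets
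which contain weakly outer trapped surfaces. There are three steps.
\begin{enumerate}
\item We collect the elliptic estimates which hold uniformly along the sequence.
\item We show that the second fundamental forms tend to zero in measure when the
limit is flat and maximal.
\item We pass to the limit in the potentials and apply
Proposition~\ref{P:barrier}.
\end{enumerate}

\subsection{Uniform estimates}
We work in the following setting.

\begin{assumption}\label{A}
The initial data sets $(g_j,k_j)$ on $\U$ satisfy~\eqref{DEC}, and the metrics
$g_j$ are $\Lambda$-elliptic. There is an initial data set $(g_\infty,k_\infty)$
on $\U$ such that
\[
g_j\to g_\infty\ \text{in }L^1_\loc,\qquad [g_j-g_\infty]_{\BMO(\U)}\to0,\qquad
\tau_j\to\tau_\infty\ \text{in }L^3_\loc .
\]
\end{assumption}

We use two known results. Let $B\subset\R^3$ be a ball and let $A$ be a
symmetric, uniformly elliptic matrix field on $2B$. There are $\delta_0>0$ and
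$C$, depending only on the ellipticity constants, with the following properties.
Here the divergence is the Euclidean one.
\begin{itemize}
\item[(E1)] If $[A]_{\BMO(2B)}\le\delta_0$ and $f\in H^1_0(B)$ solves
$\dv(A\partial f)=\dv F+h$, then
$\|\partial f\|_{L^6(B)}\le C(\|F\|_{L^6(B)}+\|h\|_{L^2(B)})$.
\item[(E2)] If $\|b\|_{L^3(2B)}\le\delta_0$ and $v$ is a positive $C^1$ solution
of $\dv(A\partial v)=b\cdot\partial v$ in $2B$, then $\sup_Bv\le C\inf_Bv$.
\end{itemize}
For (E1), see~\cite{BW}; note that an $L^2$ function is the divergence of an
$L^6$ field. Statement (E2) is Moser's Harnack inequality with a small critical
drift, which is absorbed by Sobolev's inequality; see \cite{Stampacchia}
and \cite[Section~2]{NU}.

\begin{lemma}\label{L:compact}
Suppose that Assumption~\ref{A} holds, and let $\sigma_j$ and $\sigma_\infty$ be
smooth functions with $\sigma_j\to\sigma_\infty$ in $L^3_\loc$. Let $O\subset\U$
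be open. Assume that, near each compact subset of $O$ and for large $j$, the
function $v_j$ is a $C^2$ solution of
$\Delta_{g_j}v_j=\sigma_j|\nabla v_j|_{g_j}$.

$i)$ If $(v_j)$ is locally uniformly bounded, then a subsequence converges in
$W^{1,4}_\loc(O)$, and locally uniformly, to a $C^2$ solution of
$\Delta_{g_\infty}v=\sigma_\infty|\nabla v|_{g_\infty}$.

$ii)$ If $O$ is connected and $v_j>0$, then on each compact subset of $O$ we have
$\max v_j\le C\min v_j$ for large $j$, with $C$ independent of $j$.
\end{lemma}

\begin{proof}
The equation reads $\dv(A_j\partial v_j)=b_j\cdot\partial v_j$, where
$A_j=\sqrt{\det g_j}\,g_j^{-1}$ and $|b_j|\le C|\sigma_j|$. The matrix $A_j$ is a
Lipschitz function of $g_j$, and $g_\infty$ is continuous. So $[A_j]_{\BMO(2B)}$
and $\|b_j\|_{L^3(2B)}$ are as small as we wish when $B$ is a small ball around a
given point and $j$ is large. Statement $ii)$ then follows from (E2) and a chain
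of balls.

To prove $i)$, let $\eta$ be a cutoff function. Testing the equation with
$\eta^2v_j$ gives
\begin{equation}\label{cacc}
\int\eta^2|\partial v_j|^2\,dx\le
C\int v_j^2\big(|\partial\eta|^2+\eta^2|b_j|^2\big)dx .
\end{equation}
So $(v_j)$ is bounded in $H^1_\loc$. If $\eta$ is supported in $B$, then
$f=\eta v_j$ solves
\[
\dv(A_j\partial f)=\dv(v_jA_j\partial\eta)+b_j\cdot\partial f
+(A_j\partial v_j-v_jb_j)\cdot\partial\eta .
\]
We apply (E1) and absorb the term
$\|b_j\cdot\partial f\|_{L^2}\le\|b_j\|_{L^3}\|\partial f\|_{L^6}$. Thus $(v_j)$
is bounded in $W^{1,6}_\loc$. A subsequence converges to some $v$, weakly in this
space and locally uniformly.

Now test the equation with $\eta^2(v_j-v)$. This gives
$\int\eta^2A_j\partial v_j\cdot\partial(v_j-v)\,dx\to0$. Since $A_j\partial v$
converges strongly in $L^2_\loc$, we deduce that $\partial v_j\to\partial v$ in
$L^2_\loc$, hence in $L^4_\loc$. We can then pass to the limit in the equation.
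The limit is $C^2$ by elliptic regularity.
\end{proof}

\subsection{Convergence of the second fundamental forms}\label{S:k}
The next proof relies on the fact that~\eqref{weighted} is an equality for radial
harmonic functions in flat space. It is a local form of the monotonicity formulas
of Munteanu and Wang~\cite{MW} and of Agostiniani, Mazzieri and
Oronzio~\cite{AMO}. Harmonic functions have been used in a similar way by
Mazurowski and Yao~\cite{MY} to study scalar curvature under uniform convergence.

\begin{proposition}\label{P:k}
Suppose that Assumption~\ref{A} holds, that $g_\infty$ has constant coefficients
and that $\tau_\infty=0$. Then $k_j\to0$ locally in measure in $\U$.
\end{proposition}

\begin{proof}
Let $r$ be the $g_\infty$-distance to some point, and let $a>0$ be such that
$\{r\le2a\}\subset\U$. The corresponding shells $\{a<r<2a\}$ cover $\U$, so it is
enough to work in one of them.

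Let $u_j$ be the $0$-potential of $(\{r<2a\},\{r\le a\})$ for $g_j$. By
Dirichlet's principle, $(u_j)$ is bounded in $H^1$. By Lemma~\ref{L:compact} and
uniqueness for the limiting Dirichlet problem, $u_j$ converges in $W^{1,4}_\loc$
of the shell to $u=2a/r-1$. The convergence is uniform on the whole shell, by the
maximum principle. For the limit we have $W(t)=4\pi(1+t)^2$.

Put $\lambda(t)=2/(1+t)$. The Hessian of $u_j$ is trace free and its
normal-normal component is $w_jH_j$. Hence
\[
\frac{|\nabla^2u_j|^2}{w_j^2}\ge\frac32H_j^2
\ge3\lambda(u_j)H_jw_j-\frac32\lambda(u_j)^2w_j^2 .
\]
We insert this in~\eqref{weighted} and use $\int_{\Sigma_t}H_jw_j=W_j'(t)$. For
every nonnegative $\phi\in C_c^\infty(0,1)$, we get
\begin{equation}\label{kbound}
\int\phi(u_j)|k_j|^2w_j\le8\pi\int_0^1\phi\,dt+\int\Psi(u_j)w_j^3
+\int\phi(u_j)\tau_j^2w_j,
\end{equation}
where $\Psi=2\phi''+3(\lambda\phi)'+\frac32\lambda^2\phi$. For large $j$, the
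integrands are supported in a fixed compact subset of the shell. The last term
tends to zero by H\"older's inequality. The middle term tends to
\[
\int_0^1\Psi W\,dt
=\int_0^1\phi\Big(2W''-3\lambda W'+\frac32\lambda^2W\Big)dt
=(16-48+24)\pi\int_0^1\phi\,dt .
\]
So the left-hand side of~\eqref{kbound} tends to zero. On the other hand,
$\phi(u_j)w_j$ converges in measure to $\phi(u)|\nabla u|$, and $\nabla u$ does
not vanish. Since $\phi$ is arbitrary, $k_j\to0$ locally in measure in the shell.
\end{proof}

\subsection{Limits of trapped surfaces}\label{S:limit}
We now show that~\eqref{i1} survives in the limit. Recall that a Hausdorff limit
of compact connected sets is connected.

\begin{proposition}\label{P:limit}
Suppose that Assumption~\ref{A} holds and that $k_j\to k_\infty$ locally in
measure. Let $Z_j$ be the region bounded by a weakly outer trapped surface of
$(g_j,k_j)$. Assume that $Z_j$ converges in the Hausdorff distance to a compact
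set $Z$ which is not a point. Let $D$ be an open region bounded by a surface,
with $Z\subset D$ and $\overline D\subset\U$. Then $(D,Z)$ has a
$\tau_\infty$-potential for $(g_\infty,k_\infty)$ such that $y_+\le4\pi$ almost
everywhere.
\end{proposition}

\begin{proof}
Let $u_j$ be a $\tau_j$-potential of $(D,Z_j)$ for $g_j$. We take $j$ large and
pass to subsequences without further mention. Constants are independent of $j$.

\smallskip
\emph{Step 1: a bound for $W_j$.} Let $d=\dist(\cdot,\partial D)$ on
$\overline D$. Fix $d_0>0$ so that $\{0<d<3d_0\}$ is a smooth collar which is
disjoint from the sets $Z_j$. Put
\[
m_j=\min_{\{d=d_0\}}u_j\in(0,1],\qquad v_j=\frac{u_j}{m_j}.
\]
By the minimum principle, $v_j\ge1$ on $\{d\ge d_0\}$. By
Lemma~\ref{L:compact}~$ii)$, the sequence $(v_j)$ is bounded on $\{d=2d_0\}$, and
hence on $\{d\le2d_0\}$. Since $v_j=0$ on $\partial D$, inequality~\eqref{cacc}
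also holds for cutoffs which do not vanish on $\partial D$. So $(v_j)$ is bounded
in $H^1(\{d<d_0\})$.

By Lemma~\ref{L:compact}~$i)$, the functions $v_j$ converge in
$W^{1,4}_\loc(\{0<d<2d_0\})$ to a solution $v$ of the limiting equation with zero
trace on $\partial D$. By boundary regularity, $v$ is $C^2$ up to $\partial D$.
Given $\alpha\in(0,1/2)$, choose $d_\alpha\in(0,d_0)$ such that $v<\alpha$ on
$\{d=d_\alpha\}$. The maximum principle gives, for large $j$,
\begin{equation}\label{collar}
u_j\le v_j\le\alpha\quad\text{on }\{d\le d_\alpha\}.
\end{equation}
Thus $\{\alpha<v_j<2\alpha\}\subset\{d_\alpha\le d\le d_0\}$, and
\[
\int_{\alpha m_j}^{2\alpha m_j}W_j\,dt
\le m_j^3\int_{\{d_\alpha\le d\le d_0\}}|\nabla v_j|^3\le C_\alpha m_j^3 .
\]
So there is $s_j\le2\alpha$ with $W_j(s_j)\le C_\alpha/\alpha$. Since $\alpha$ is
arbitrary, Proposition~\ref{P:riccati} shows that $(W_j)$ is uniformly bounded on
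every compact subinterval of $(0,1)$.

\smallskip
\emph{Step 2: uniform convergence.} Consider a closed ball in $D$ of radius less
than $\frac14\diam Z$. We claim that the minimum and the maximum of $u_j$ on this
ball are both attained on its boundary. For the minimum, this follows from the
minimum principle, as $u_j\le1$ with equality on $Z_j$. For the maximum, it
follows from the maximum principle if the ball is disjoint from $Z_j$. If the
ball meets $Z_j$, then so does its boundary, because $Z_j$ is connected and too
large to fit in the ball. This proves the claim.

The same property holds for
$u_j^\alpha=\max\{\alpha,\min\{u_j,1-\alpha\}\}$. By Step~1, the gradients of
these truncations are bounded in $L^3(D)$. Let $B_R(x)$ be a ball as above and
let $s<R$. Then~\eqref{osc} gives
\[
\osc_{B_s(x)}u_j\le2\alpha+\osc_{B_s(x)}u_j^\alpha
\le2\alpha+C_\alpha\Big(\log\frac Rs\Big)^{-1/3}.
\]
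So $(u_j)$ is equicontinuous on compact subsets of $D$. In view
of~\eqref{collar}, we may assume that $u_j$ converges uniformly on $\overline D$
to a continuous function $u$. We have $u=1$ on $Z$ and $u=0$ on $\partial D$. By
Lemma~\ref{L:compact}, the convergence also holds in
$W^{1,4}_\loc(D\setminus Z)$, and $u$ solves the limiting equation there. Near
$\partial D$ we have $u=(\lim m_j)v$. Hence $u$ is a $\tau_\infty$-potential of
$(D,Z)$.

\smallskip
\emph{Step 3: the limit of the expansions.} Let $\phi\in C^\infty_c(0,1)$ be
nonnegative. For any $\tau$-potential, \eqref{W'} gives
$y_+=W'-\int_{\Sigma_t}(\tau+k(\nu,\nu))w$. Therefore
\begin{equation}\label{weak}
\int_0^1\phi\,y_+\,dt=-\int\Big(\phi'(u)w^3+\phi(u)\tau w^2
+\phi(u)k(\nabla u,\nabla u)\Big).
\end{equation}
We write this identity for $u_j$. By Proposition~\ref{P:riccati}, the left-hand
side is at most $4\pi\int_0^1\phi\,dt$.

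By Step~2, the integrands on the right are supported in a fixed compact subset of
$D\setminus Z$. Including the volume density, they converge in measure to the
corresponding expressions for $u$ and $(g_\infty,k_\infty)$. The first two are
bounded in $L^{4/3}$ and $L^{6/5}$ respectively. For the third one,
Corollary~\ref{C:weighted} shows that $\int\phi(u_j)|k_j|^2w_j\le C$. So, for
every measurable set $E$,
\[
\int_E\phi(u_j)|k_j|w_j^2\le C\Big(\int_E\phi(u_j)w_j^3\Big)^{1/2}\le C|E|^{1/8}.
\]
All three terms are thus uniformly integrable. By Vitali's theorem we can pass to
the limit in~\eqref{weak}. We obtain
$\int_0^1\phi\,y_+\,dt\le4\pi\int_0^1\phi\,dt$ for $u$, which completes the
proof.
\end{proof}

We apply this result with $D=D_\delta$ and compare it with
Proposition~\ref{P:barrier}. This gives the following conclusion.

\begin{corollary}\label{C:touch}
Let $(g_j,k_j)$, $Z_j$ and $Z$ be as in Proposition~\ref{P:limit}. Let $S$ be a
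surface which bounds a compact region $D_0$ with $Z\subset D_0\subset\U$. If
$\theta_+>0$ on $S$ for $(g_\infty,k_\infty)$, then $Z$ does not meet $S$.
\end{corollary}

\subsection{End of the proofs}\label{S:end}
We first treat the flat case at unit scale.

\begin{lemma}\label{L:flat}
For every $\Lambda\ge1$ there is $\eps>0$ with the following property. Let
$(g,k)$ be an initial data set on $B_3(0)$ which satisfies~\eqref{DEC}. Assume
that $g$ is $\Lambda$-elliptic and that
$[g]_{\BMO(B_3(0))}+\|\tau\|_{L^3(B_3(0))}\le\eps$. Then no surface of diameter
$1$ passing through the origin is weakly outer trapped.
\end{lemma}

\begin{proof}
Suppose that there are counterexamples $(g_j,k_j)$ with $\eps_j\to0$. Let
$Z_j\subset\overline{B_1(0)}$ be the regions bounded by the corresponding
surfaces. Along a subsequence, the means of $g_j$ on $B_3(0)$ converge to a
constant metric $g_\infty$. Along a further subsequence, $Z_j$ converges in the
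Hausdorff distance to a compact set $Z$ of diameter $1$.

Assumption~\ref{A} holds with $k_\infty=0$. By Proposition~\ref{P:k}, $k_j\to0$
locally in measure. Let $S$ be the smallest Euclidean sphere centered at the
origin which encloses $Z$. It meets $Z$. It is an ellipsoid for the flat metric
$g_\infty$, so $\theta_+=H>0$ on $S$. This contradicts Corollary~\ref{C:touch}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:small}]
The hypotheses are invariant under~\eqref{scaling}. We may therefore assume that
a given surface has diameter $1$ and passes through the origin. It remains to
apply Lemma~\ref{L:flat}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:large}]
Suppose that there are counterexamples $(g_j,k_j)$ with $\eps_j\to0$. Then
Assumption~\ref{A} holds with $(g_\infty,k_\infty)=(g_0,k_0)$, and $k_j\to k_0$
in measure. Let $Z_j$ be the regions bounded by the weakly outer trapped
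surfaces. Choose $r_1<1$ such that $\mathcal K\subset\{\varrho<r_1\}$. The set
$\{\varrho\le r_1\}$ is the compact region bounded by the surface
$\{\varrho=r_1\}$, so it contains all the sets $Z_j$. Along a subsequence, $Z_j$
converges in the Hausdorff distance to a compact set $Z\subset\U$.

Suppose first that $Z$ is a point, so that $\lambda_j=\diam Z_j$ tends to zero.
We apply~\eqref{scaling} with $\lambda=\lambda_j$ and with $x_0\in\partial Z_j$.
For large $j$, the rescaled data $(\tilde g_j,\tilde k_j)$ are defined on
$B_3(0)$. Since $g_0$ and $k_0$ are smooth,
\[
[\tilde g_j]_{\BMO(B_3(0))}+\|\tilde\tau_j\|_{L^3(B_3(0))}
\le\eps_j+C\lambda_j\to0 .
\]
This contradicts Lemma~\ref{L:flat}.

Hence $Z$ is not a point, and $r_0=\max_Z\varrho$ is positive. The surface
$\{\varrho=r_0\}$ encloses $Z$, meets $Z$, and has $\theta_+>0$ for $(g_0,k_0)$.
This contradicts Corollary~\ref{C:touch}, and the theorem is proved.
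\end{proof}

\end{document}
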